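# Optimal multipliers for nonlinearities with monotone bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heath, Carrasco and Altshuller showed that a nonlinearity lying between two monotone functions admits the multipliers $1-H_++H_-$ with $A\|h_+\|+B\|h_-\|<1$, where $A$ and $B$ are ratios of bounds. For every pair of bounds we find the weakest condition on these two norms that guarantees positivity. The ratios give way to the best constants in a reverse Young inequality, which are never larger and can be finite when the ratios are infinite. First-order multipliers, and a wider family generated from the Zames–Falb class, need only a weaker condition, which is explicit and also necessary. For an arbitrary nonnegative impulse response we determine the exact margin to within a factor of eight, and show that computing it exactly is NP-hard. Deadzone and asymmetric saturation serve as examples.

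**Index Terms.** Lurye systems, Zames–Falb multiplier, quasi-monotone, quasi-odd, cyclic monotonicity.

## I. Introduction

The subject of this note is the Lurye system

$$y_1=Gu_1,\quad y_2=\phi u_2,\quad u_1=r_1-y_2,\quad u_2=y_1+r_2. \tag{1}$$

We call it stable if all four internal signals lie in $\mathcal L_2$ whenever $r_1$ and $r_2$ do. Signals on $[0,\infty)$ are extended to $\mathbb R$ by zero.

**Assumption 1.** The loop (1) is well posed on $\mathcal L_{2e}$, and $G$ is linear, time invariant, causal and stable.

As in [1], a function $\alpha$ is *monotone* if it is nondecreasing and *bounded* if $\alpha(x)/x$ is bounded and $\alpha(0)=0$. We write $\alpha\preceq\beta$ if $\alpha(x)/x\le\beta(x)/x$ for all $x\ne0$.

**Assumption 2.** There are monotone bounded functions $\underline\alpha\preceq\overline\alpha$, with $\overline\alpha\not\equiv0$, such that $(u(t),(\phi u)(t))$ always belongs to

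$$\Gamma=\{(u,y):\ y\text{ lies between }\underline\alpha(u)\text{ and }\overline\alpha(u)\}.$$

Note that $uy\ge0$ on $\Gamma$. A *signal in* $\Gamma$ is a pair $u,y\in\mathcal L_2(\mathbb R)$ with values in $\Gamma$. Each such pair is produced by some time-varying $\phi$ obeying Assumption 2. An operator $M$ *preserves positivity* if $\langle Mu,y\rangle\ge0$ for every signal in $\Gamma$.

Heath, Carrasco and Altshuller [1] suppose further that $\overline\alpha\preceq A\underline\alpha$ with $A$ finite. They also take odd monotone bounds with $\overline\beta\preceq B\underline\beta$, where $A\le B\le\infty$. After tightening $\underline\alpha$ and $\overline\alpha$ if necessary, we may assume $\underline\beta\preceq\underline\alpha\preceq\overline\alpha\preceq\overline\beta$. Their main theorem states that $M=1-H_++H_-$, with nonnegative impulse responses $h_\pm$, preserves positivity if

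$$A\|h_+\|+B\|h_-\|<1, \tag{2}$$

and that (1) is then stable if, for some $\varepsilon>0$,

$$\operatorname{Re}[M(j\omega)G(j\omega)]\ge\varepsilon\quad\text{for all }\omega. \tag{3}$$

This contains the criterion of O'Shea, Zames and Falb [2], [3] and its extensions by Rantzer [4] and by Materassi and Salapaka [5]. A different notion of quasimonotonicity is studied in [6], [7]. We know of no later enlargement of the class (2).

Our main result, Theorem 1, dispenses with the ratio assumptions and replaces (2) by a weaker condition. Theorem 2 shows that, for every pair of bounds, no condition on $\|h_+\|$ and $\|h_-\|$ can be weaker still. It also identifies the exact range of first-order multipliers. Converses of this kind are known for the class of all monotone nonlinearities [8], [9], whereas ours hold for each $\Gamma$ separately.

One would like an equally simple exact test for every individual impulse response. Theorem 4 shows that no polynomial-time test exists unless P = NP. For nonnegative impulse responses, Theorem 3 gives an explicit answer up to a universal factor.

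Our converses concern positivity, and we do not claim that (3) is necessary for stability. Kharitenko [10] has shown that in discrete time the Zames–Falb test is not necessary even for slope-restricted nonlinearities.

The use of a convex primitive goes back to [3], and that of rearrangements to [8]. Lemma 1 is a weighted form of Rockafellar's theorem on cyclic monotonicity [11], proved by the duality familiar from optimal transport.

## II. Multipliers

### A. Delays

A *list* is a finite sequence of points $z_i=(u_i,y_i)\in\Gamma$, with repetition allowed. Let $\mathcal R$ be the set of $(a,b)\in[0,\infty)^2$ such that

$$\sum_i\big(a\,u_{\sigma(i)}-b\,u_{\pi(i)}\big)y_i\le\sum_iu_iy_i \tag{4}$$

for every list and all commuting permutations $\sigma,\pi$. Let $A^\star$ and $B^\star$ be the least constants such that, for every list and permutation,

$$-B^\star\sum_iu_iy_i\le\sum_iu_{\sigma(i)}y_i\le A^\star\sum_iu_iy_i. \tag{5}$$

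A least constant is $\infty$ if no finite one exists, and $\infty\cdot0=0$ in conditions on norms. Test these definitions on a list $(u,y),(-u,y')$ with $uy>0$, using the identity and the swap. This gives $A^\star,B^\star\ge1$ and the second inclusion in

$$\{A^\star a+B^\star b\le1\}\subseteq\mathcal R\subseteq\{a+b\le1\}. \tag{6}$$

The first inclusion is immediate. The set $\mathcal R$ is convex and meets the axes in $[0,1/A^\star]$ and $[0,1/B^\star]$.

A *potential* is a convex function $V:\mathbb R\to[0,\infty]$ with $V(0)=0$. Its conjugate is $V^*(y)=\sup_v(vy-V(v))$.

**Lemma 1.** Inequality (4) holds for all lists and all pairs of permutations, commuting or not, if and only if there are potentials $V_\pm$ with

$$a[V_+(u)+V_+^*(y)]+b[V_-(u)+V_-^*(-y)]\le uy\quad\text{on }\Gamma. \tag{7}$$

In particular, $A^\star$ is the least $\lambda$ for which some potential satisfies $V(u)+V^*(y)\le\lambda uy$ on $\Gamma$. The same holds for $B^\star$ with $V^*(-y)$ in place of $V^*(y)$.

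*Proof.* Young's inequality gives $\pm u'y\le V_\pm(u')+V_\pm^*(\pm y)$. Summing over the list shows that (7) implies (4).

For the converse take $a,b>0$; if one vanishes, omit the corresponding unknowns. On a finite set $Z\subset\Gamma$ containing the origin, consider the linear system

$$p_\pm(z')+q_\pm(z)\ge\pm u'y,\qquad a(p_++q_+)(z)+b(p_-+q_-)(z)\le uy,$$

where $z=(u,y)$ and $z'=(u',y')$ range over $Z$. Suppose it is infeasible. By Farkas' lemma there are nonnegative weights $\mu(z)$ and $\nu_\pm(z,z')$ such that each $\nu_\pm$ has row and column sums $\mu$, and

$$\sum_{z,z'}(a\nu_+-b\nu_-)(z,z')\,u'y>\sum_z\mu(z)\,uy.$$

The sign and sum constraints define a rational polyhedral cone, so the weights may be taken to be integers. Form a list with $\mu(z)$ copies of each $z$. Let $\sigma$ and $\pi$ send, respectively, $\nu_+(z,z')$ and $\nu_-(z,z')$ copies of $z$ to copies of $z'$. This violates (4), so the system is feasible.

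The inequalities at the origin force $p_\pm(0)+q_\pm(0)=0$. Moving a constant from $p_\pm$ to $q_\pm$ makes both vanish there. Taking $z=0$ or $z'=0$ then shows that $p_\pm(z)$ and $q_\pm(z)$ lie in $[0,uy/\min(a,b)]$. By Tychonoff's theorem the system has such a solution on all of $\Gamma$. Put

$$V_\pm(v)=\sup_{z\in\Gamma}\big(\pm vy-q_\pm(z)\big).$$

These are potentials with $V_\pm(u)\le p_\pm(z)$ and $V_\pm^*(\pm y)\le q_\pm(z)$, which gives (7). ∎

**Lemma 2.** For a signal in $\Gamma$ let $\chi(\tau)=\int u(t-\tau)y(t)\,dt$. If $(a,b)\in\mathcal R$, then $a\chi(\tau_1)-b\chi(\tau_2)\le\chi(0)$ for all $\tau_1,\tau_2$.

*Proof.* Fix $t$ and index a list by $(i,l)\in\{0,\dots,n\}^2$. Its entry is the origin if $il=0$, and otherwise the value of the signal at time $t-i\tau_1-l\tau_2$. Let $\sigma$ and $\pi$ increase $i$ and $l$, respectively, by one modulo $n+1$. Integrating (4) over $t$ gives

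$$n(n-1)[a\chi(\tau_1)-b\chi(\tau_2)]\le n^2\chi(0).$$

Let $n\to\infty$. ∎

### B. First-order multipliers and their relatives

Let $A^\circ\ge1$ and $B^\circ\ge0$ be the least constants such that any two points of $\Gamma$ satisfy

$$(1-A^\circ)S\le(u-u')(y-y')\le(1+B^\circ)S,\qquad S=\big(\sqrt{uy}+\sqrt{u'y'}\big)^2. \tag{8}$$

Let $E$ denote the average over the two points with weights $\theta$ and $1-\theta$. Then

$$E[uy]-E[u]E[y]=\theta(1-\theta)(u-u')(y-y'),\qquad \inf_{0<\theta<1}\frac{E[uy]}{\theta(1-\theta)}=S.$$

So $A^\circ$ and $B^\circ$ are also the least constants for which all two-point averages satisfy

$$-B^\circ E[uy]\le E[u]E[y]\le A^\circ E[uy]. \tag{9}$$

Averaging (5) over all $\sigma$ gives (9), with the starred constants, for rational $\theta$. Hence $A^\circ\le A^\star$ and $B^\circ\le B^\star$.

Following [1], let $\mathbf H$ consist of the impulse responses $h=\sum_ih_i\delta(t-t_i)+h_a(t)$ with $t_i\ne0$ and $\|h\|=\sum|h_i|+\int|h_a|<\infty$. Let $\mathbf H_p$ be its nonnegative part. Capital letters denote the corresponding convolution operators and transfer functions.

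Consider the possibly noncausal filters

$$F=\frac1{1+N},\qquad N(s)=qs+c\,(1-P(s)), \tag{10}$$

where $q\ne0$ is real, $c\ge0$, and $p\in\mathbf H_p$ has $\|p\|=1$. Thus $N$ is a Zames–Falb multiplier with a Popov term. The expansion $F=\sum_{n\ge0}(cP)^n(1+c+qs)^{-n-1}$ shows that $f$ is a nonnegative function with integral one. Also $\operatorname{Re}F(j\omega)\ge0$.

Let $\mathbf F\subset\mathbf H_p$ be the closed convex cone in $\mathcal L_1$ generated by these functions. Taking $c=0$ shows that it contains every positive combination of causal and anticausal decaying exponentials.

**Lemma 3.** For $f\in\mathbf F$ and any signal in $\Gamma$,

$$-B^\circ\|f\|\langle u,y\rangle\le\langle Fu,y\rangle\le A^\circ\|f\|\langle u,y\rangle,$$

each inequality being asserted when its constant is finite.

*Proof.* By linearity and continuity we may take $F$ as in (10). Let $\rho\le1$ satisfy $\rho E[u]E[y]\le E[uy]$ for all two-point averages. By (9) it suffices to prove $\rho\langle Fu,y\rangle\le\langle u,y\rangle$. Define

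$$\psi(x)=\inf\Big\{\frac{(u-\rho x)y}{u-x}:\ (u,y)\in\Gamma,\ u>x\Big\}.$$

We claim that

$$(u-\rho x)y\ge\psi(x)(u-x)\quad\text{for all }x\in\mathbb R,\ (u,y)\in\Gamma. \tag{11}$$

For $u>x$ this is the definition of $\psi$. For $u<x$, take any $(u',y')\in\Gamma$ with $u'>x$ and choose the weights so that $E[u]=x$. The hypothesis on $\rho$ becomes

$$\frac{(u-\rho x)y}{x-u}+\frac{(u'-\rho x)y'}{u'-x}\ge0.$$

Taking the infimum over $(u',y')$ shows that $\psi(x)$ is finite and gives (11). For $u=x$, (11) follows from $\rho\le1$.

The quotient defining $\psi$ equals $\rho y+(1-\rho)uy/(u-x)$. It is nondecreasing in $x<u$, and the index set shrinks as $x$ grows, so $\psi$ is monotone. Clearly $\psi(0)=0$, and taking $u=x\pm|x|$ in (11) shows that $\psi$ is bounded.

Let $\xi=Fu$. Then $\xi,\dot\xi\in\mathcal L_2$ and $u-\xi=q\dot\xi+c(\xi-P\xi)$. Setting $x=\xi(t)$ in (11) and integrating gives

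$$\langle u,y\rangle-\rho\langle\xi,y\rangle\ge q\langle\psi(\xi),\dot\xi\rangle+c\langle\psi(\xi),\xi-P\xi\rangle.$$

Let $\Psi$ be the primitive of $\psi$ vanishing at zero. The first inner product on the right is the integral of $\frac d{dt}\Psi(\xi)$, which is zero. The second is nonnegative, since convexity gives

$$\psi(\xi(t))\,(\xi(t)-\xi(t-\tau))\ge\Psi(\xi(t))-\Psi(\xi(t-\tau)),$$

and the right side integrates to zero for each $\tau$. ∎

### C. Stability

**Theorem 1.** Under Assumptions 1 and 2, let $h_\pm\in\mathbf H_p$ and $f_\pm\in\mathbf F$ satisfy

$$A^\star\|h_+\|+B^\star\|h_-\|+A^\circ\|f_+\|+B^\circ\|f_-\|\le1, \tag{12}$$

or, more generally,

$$\gamma:=1-A^\circ\|f_+\|-B^\circ\|f_-\|\ge0\quad\text{and}\quad(\|h_+\|,\|h_-\|)\in\gamma\mathcal R. \tag{13}$$

Then $M=1-H_++H_--F_++F_-$ preserves positivity. If (3) also holds, the system (1) is stable with finite gain.

*Proof.* By (6), condition (12) implies (13). Lemma 2 gives

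$$\langle(H_+-H_-)u,y\rangle\le\|h_+\|\sup\chi-\|h_-\|\inf\chi\le\gamma\langle u,y\rangle,$$

and Lemma 3 gives $\langle(F_+-F_-)u,y\rangle\le(1-\gamma)\langle u,y\rangle$. So $M$ preserves positivity.

By (6) and $\operatorname{Re}F_-\ge0$ we have $\operatorname{Re}M(j\omega)\ge1-\gamma-\|f_+\|\ge0$. Add a small constant $\eta>0$ to $M$. It still preserves positivity, (3) holds with $\varepsilon/2$, and now $\operatorname{Re}M\ge\eta$.

Write $u=u_2$, $y=y_2$ and $e=r_2+Gr_1$, so that $u=e-Gy$. Fix $T$. The compressions of $M$ and its adjoint $M^*$ to $\mathcal L_2(T,\infty)$ are coercive, hence invertible. There are therefore $\hat u,\hat y\in\mathcal L_2$ that agree with $u,y$ up to time $T$ and satisfy $M\hat u=0$ and $M^*\hat y=0$ after $T$.

Let $\tilde y$ equal $y$ up to $T$ and $\underline\alpha(\hat u)$ afterwards. Then $(\hat u,\tilde y)$ is a signal in $\Gamma$. By causality, $\hat u=e-G\hat y$ up to $T$. Hence

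$$0\le\langle M\hat u,\tilde y\rangle=\langle M\hat u,\hat y\rangle=\langle\hat u,M^*\hat y\rangle=\langle e-G\hat y,M^*\hat y\rangle\le\|Me\|\,\|\hat y\|-\tfrac\varepsilon2\|\hat y\|^2.$$

The norm of $y$ on $[0,T]$ is thus at most $2\|Me\|/\varepsilon$, for every $T$. The other signals are bounded through (1). ∎

**Remark 1.** Corollary 1 below gives $A^\star\le A$ and $B^\star\le B$, so Theorem 1 contains the main theorem of [1]. It also turns each $N$ in (10) into the multipliers $(N+1-\rho)/(N+1)$, for $-1/B^\circ\le\rho\le1/A^\circ$.

## III. Necessity

**Theorem 2.** Let $h\in\mathbf H$ have Jordan decomposition $h_+-h_-$, and let $M=1-H$.

(a) If $M$ preserves positivity, then $-1/B^\circ\le H(0)\le1/A^\circ$. Hence, for $f\in\mathbf F$, the operator $1-F$ preserves positivity if and only if $A^\circ\|f\|\le1$, and $1+F$ does so if and only if $B^\circ\|f\|\le1$.

(b) Let $h=\sum_lh_l\delta(t-t_l)$ be a finite sum, with the $t_l$ linearly independent over $\mathbb Q$. Then $M$ preserves positivity if and only if $(\|h_+\|,\|h_-\|)\in\mathcal R$.

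*Proof.* Sufficiency is Theorem 1.

(a) Divide $[0,T]$ into cells of length $\tau$. On each cell give the signal a constant value, drawn independently from a two-point distribution on $\Gamma$. Set it to zero elsewhere. As $T\to\infty$, the expectation of $\langle Hu,y\rangle/T$ tends to

$$H(0)E[u]E[y]+\big(E[uy]-E[u]E[y]\big)\int\max(1-|t|/\tau,0)\,h(t)\,dt.$$

By positivity this is at most $E[uy]$. The integral vanishes as $\tau\to0$, because $h$ has no impulse at the origin. Thus $H(0)E[u]E[y]\le E[uy]$, and (9) applies.

(b) Put $a=\|h_+\|$ and $b=\|h_-\|$. Fix a list and commuting permutations with $\sigma^n=\pi^n=\mathrm{id}$. By Kronecker's theorem the vectors $(\omega t_l)_l$, $\omega>0$, are dense modulo $n$. Given $\eta>0$, choose $\omega_1,\omega_2>0$ so that, modulo $n$, the pair $(-\omega_1t_l,-\omega_2t_l)$ is within $\eta$ of $(1,0)$ when $h_l>0$ and of $(0,1)$ when $h_l<0$.

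For each index $i$, define a signal on $[0,T]$ whose value at time $t$ is the list entry with index

$$\sigma^{\lfloor\omega_1t\rfloor}\pi^{\lfloor\omega_2t\rfloor}(i).$$

Suppose neither $\omega_1t$ nor $\omega_2t$ is within $\eta$ of an integer, which excludes a set of times of density at most $4\eta$. Then, away from the ends of $[0,T]$, replacing $t$ by $t-t_l$ applies $\sigma$ to the index if $h_l>0$ and $\pi$ if $h_l<0$. Sum $\langle Mu,y\rangle/T\ge0$ over $i$ and let $T\to\infty$. This gives (4) with an error $O(\eta)$. Let $\eta\to0$. ∎

Now let $h\in\mathbf H_p$ be arbitrary, with $\|h\|=1$. Let $\Lambda(h)$ be the least $\lambda$ such that $\langle Hu,y\rangle\le\lambda\langle u,y\rangle$ for all signals in $\Gamma$. For $\rho>0$, the operator $1-\rho H$ preserves positivity exactly when $\rho\Lambda(h)\le1$. The next result shows that formula (8) determines the margin $\Lambda(h)-1$ up to a universal factor.

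**Theorem 3.** For every $\Gamma$ and every such $h$,

$$A^\circ\le\Lambda(h)\le A^\star\le1+8(A^\circ-1).$$

Moreover $\Lambda(h)=A^\circ$ if $h\in\mathbf F$, and $\Lambda(h)=A^\star$ if $H$ is a single delay.

*Proof.* Everything except the last inequality follows from Theorems 1 and 2. Assume $A^\circ<\infty$, and put $\lambda=2A^\circ-1$ and $\theta=1/\lambda$. Since $S\le2(uy+u'y')$, (8) gives

$$uy'+u'y\le\lambda(uy+u'y')\quad\text{for all pairs of points of }\Gamma. \tag{14}$$

As in [1], splitting into positive and negative parts bounds $\sum u_{\sigma(i)}y_i$ by the corresponding sums for two lists, one in each of the first and third quadrants. By symmetry we may treat a list in the first quadrant, and we add the origin to it. Then (14) gives $A^\star\le2\lambda$. We shall also prove

$$A^\star\le\lambda^2+\lambda-1. \tag{15}$$

Using (15) for $\lambda\le2$ and the bound $2\lambda$ otherwise gives $A^\star\le1+4(\lambda-1)$, as required.

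We build a staircase through the list, starting from $x_0=w_0=0$. While $x_l$ is less than the largest abscissa, let $x_{l+1}$ be the larger of the next abscissa after $x_l$ and $\max\{u_i:y_i\le w_l\}$. Then put $w_{l+1}=\max\{y_i:u_i\le x_{l+1}\}$.

Let $V$ be the potential with slope $w_l$ on each $[x_l,x_{l+1}]$ and value $\infty$ outside these intervals. Then $V^*$ has slope $x_{l+1}$ on $[w_l,w_{l+1}]$. We claim that each point $(u,y)$ of the list satisfies

$$D:=V(\theta u)+V^*(\theta y)\le(1+\theta-\theta^2)\,uy. \tag{16}$$

This is clear at the origin. Otherwise $x_l<u\le x_{l+1}$ for some $l$. By construction $y\le w_{l+1}$, and $y>w_{l-1}$ if $l\ge1$.

*Case $y\le w_l$.* Here $y\in\partial V(x_l)$, so $V(x_l)+V^*(y)=x_ly$ and

$$D\le x_ly+\max(\theta u-x_l,0)\,w_l.$$

If $\theta u\le x_l$, then $D\le uy$. Otherwise take a list point $(u',w_l)$ with $u'\le x_l<\theta u$. Applying (14) to it and $(u,y)$,

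$$D\le\theta uw_l-u'(w_l-y)\le uy+(1-\theta)u'y\le(1+\theta-\theta^2)uy.$$

*Case $y>w_l$.* Here $V(u)+V^*(w_l)=uw_l$, so

$$D\le uw_l+\max(\theta y-w_l,0)\,x_{l+1}.$$

If $\theta y\le w_l$ or $u=x_{l+1}$, then $D\le uy$. Otherwise $x_{l+1}$ is not the next abscissa after $x_l$, so the list contains a point $(x_{l+1},y')$ with $y'\le w_l<\theta y$. By (14),

$$D\le\theta yx_{l+1}-y'(x_{l+1}-u)\le uy+(1-\theta)uy'\le(1+\theta-\theta^2)uy.$$

This proves (16). Young's inequality now gives $\theta^2\sum u_{\sigma(i)}y_i\le(1+\theta-\theta^2)\sum u_iy_i$, which is (15). ∎

## IV. Special cases

### A. Dilated bounds

The hypothesis $\overline\alpha\preceq A\underline\alpha$ may be weakened to $\overline\alpha\preceq A\underline\alpha(A\,\cdot)$ without changing the constant.

**Corollary 1.** Let $C$ be the infimum of those $c\ge1$ for which $\overline\alpha\preceq c\,\underline\alpha(c\,\cdot)$. Then

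$$\tfrac12(C+1/C)\le A^\star\le C\le A.$$

Likewise $B^\star\le c$ whenever $c\ge1$ and $\overline\beta\preceq c\,\underline\beta(c\,\cdot)$, so $B^\star\le B$.

*Proof.* For an admissible $c$ take $V(v)=c\int_0^v\underline\alpha$. Let $(u,y)\in\Gamma$ with, say, $u>0$. The function $g(v)=vy+V(u)-V(v)$ has supremum $V(u)+V^*(y)$, and it behaves as follows:

- for $v\le0$, $g(v)\le V(u)\le cuy$;
- for $0\le v\le u$, $g(v)\le vy+(u-v)cy\le cuy$;
- for $u\le v\le cu$, $g(v)\le vy\le cuy$;
- for $v\ge cu$, $g$ is nonincreasing, since $c\underline\alpha(v)\ge y$.

Lemma 1 gives $A^\star\le c$. The same argument with $\underline\beta$ produces an even potential and so bounds $B^\star$. Monotonicity of the bounds gives $C\le A$ and $B^\star\le B$.

If $1<c<C$, there is some $u$, say positive, for which $y=\overline\alpha(u)$ and $y'=\underline\alpha(cu)$ satisfy $y>cy'$. Swapping $(u,y)$ with $(cu,y')$ gives $A^\star\ge(cy+y')/(y+cy')\ge(c+1/c)/2$. ∎

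With Theorem 3, this shows that some nonzero $h\in\mathbf H_p$ yields a multiplier $1-H$ if and only if $C<\infty$.

### B. Monotone nonlinearities

**Corollary 2.** If $\underline\alpha=\overline\alpha=\alpha$, then $A^\star=1$ and $\mathcal R=\{a+B^\star b\le1\}$, with

$$B^\star=\sup_{x,x'>0}\frac{x'\alpha(x)+x|\alpha(-x')|}{x\alpha(x)+x'|\alpha(-x')|}.$$

Quotients $0/0$ are omitted.

*Proof.* Any list can be ordered so that both $u_i$ and $y_i$ are nondecreasing. By the rearrangement inequality, $\sum u_{\sigma(i)}y_i$ is largest for the identity and smallest for the reversal. The reversal is a product of disjoint swaps, and only swaps between points of opposite sign contribute negatively. This gives both constants. Taking $\sigma=\mathrm{id}$ in (4) and using (6) gives $\mathcal R$. ∎

For example, with slope $1$ on one half-line and slope $B$ on the other, $B^\star=(1+B)/(2\sqrt B)$.

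### C. Odd bounds

**Corollary 3.** If both bounds are odd, then $B^\star=A^\star$ and $\mathcal R=\{A^\star(a+b)\le1\}$.

*Proof.* Given a list and a permutation $\sigma$, append the points $-z_i$. Let $\nu$ exchange each $z_i$ with its appended negative, and extend $\sigma$ so that it commutes with $\nu$. Then $\pi=\nu\sigma$ commutes with $\sigma$, and $u_{\pi(i)}=-u_{\sigma(i)}$. Now apply (4)–(6). ∎

### D. Bounds with increasing gain

**Corollary 4.** Suppose $\overline\alpha\preceq A\underline\alpha$, and $\underline\alpha(u)/u$ is nondecreasing in $|u|$ on each half-line. Then $A^\star\le(1+A)/(2\sqrt A)$. Equality holds when $\underline\alpha$ is linear and $\overline\alpha=A\underline\alpha$.

*Proof.* Take $V(v)=\sqrt A\int_0^v\underline\alpha$. Let $(u,y)\in\Gamma$ with, say, $u>0$, and put $g=\sqrt A\,\underline\alpha(u)/u$. If $g=0$, then $y=0$ and $V(u)=0$. Otherwise $V(v)-V(u)\ge g(v^2-u^2)/2$ for all $v\ge0$. Hence

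$$V(u)+V^*(y)\le\frac{uy}2\Big(\frac{gu}y+\frac y{gu}\Big),$$

and $gu/y$ lies in $[1/\sqrt A,\sqrt A]$. For linear bounds, apply Corollary 1 with $C=\sqrt A$. ∎

This is the constant of the Kantorovich inequality. As $A\to1$ it exceeds one by about $(A-1)^2/8$, so the margin $A-1$ in (2) can have the wrong order of magnitude.

## V. Loop transformation

Suppose both bounds have slopes in $[0,s]$, and let $k>s$. As in [1], the map $(u,y)\mapsto(u-y/k,y)$ carries their graphs to those of monotone bounded functions $\underline\alpha_k$ and $\overline\alpha_k$. For either bound $\alpha$, the function $y\mapsto y-\alpha(\tilde u+y/k)$ is strictly increasing and vanishes at $\alpha_k(\tilde u)$. So the image $\Gamma_k$ of $\Gamma$ is exactly the region between the transformed bounds.

**Corollary 5.** Under Assumptions 1 and 2, let $M$ be as in Theorem 1, with $\mathcal R$ and the constants computed for $\Gamma_k$. If $\operatorname{Re}[M(j\omega)(1+kG(j\omega))]\ge\varepsilon>0$ for all $\omega$, then (1) is stable.

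*Proof.* The pair $(u_2-y_2/k,\,y_2)$ takes values in $\Gamma_k$, and $u_2-y_2/k=e-(G+1/k)y_2$. The proof of Theorem 1 applies with $G+1/k$ in place of $G$. ∎

## VI. Example with deadzone

### A. The exact region

Let $\underline\alpha$ be the deadzone function that vanishes on $[-n_2,p_2]$ and has slope $s_1$ elsewhere. Let $\overline\alpha$ vanish on $[-n_1,p_1]$ and have slope $s_2$ elsewhere. Here $0<s_1\le s_2$, $0<n_1\le n_2$ and $0<p_1\le p_2$. A loop transformation leaves the deadzones unchanged and replaces $s_i$ by $ks_i/(k-s_i)$.

The example in [1] has $n_1=n_2$ and $p_1=p_2$. If either equality fails, then $A=\infty$ and (2) does not apply.

**Proposition 1.** Put $\kappa=(s_1+s_2)/(2\sqrt{s_1s_2})$. Then

$$\mathcal R=\{p_2a+n_2b\le p_1,\ \ n_2a+p_2b\le n_1,\ \ \kappa(a+b)\le1\},$$

and $A^\circ\le\max\{p_2/p_1,\ n_2/n_1,\ (1+\kappa)/2\}$.

*Proof.* At each point of $\Gamma$ write $u=v+w$, where $(v,y)$ lies in the sector between the slopes $s_1$ and $s_2$, and $w\in[-n_2,p_2]$. We can arrange that $w\ge p_1$ when $y>0$, and $w\le-n_1$ when $y<0$.

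The first two constraints give (4) for the pairs $(w_i,y_i)$, term by term. The third gives (4) for the pairs $(v_i,y_i)$, by Corollaries 3 and 4. Adding these proves sufficiency.

Conversely, take the list $(p_1+\eta/s_2,\eta)$, $(p_2,0)$, $(-n_2,0)$, with $\sigma$ the cyclic shift and $\pi=\sigma^2$. Letting $\eta\downarrow0$ gives the first constraint, and the second is symmetric. Any list in the sector, scaled by a large factor, lies within a fixed distance of $\Gamma$. Thus $\mathcal R$ is contained in the region for the sector, which is the third constraint.

Finally, $E[w]E[y]\le\max(p_2/p_1,n_2/n_1)E[wy]$. In the sector,

$$-(v-v')(y-y')\le2(\kappa-1)\sqrt{vy\,v'y'}\le\tfrac12(\kappa-1)\big(\sqrt{vy}+\sqrt{v'y'}\big)^2.$$

So (9) holds there with the constant $(1+\kappa)/2$, and adding gives the bound on $A^\circ$. ∎

### B. Specific example

Take the values $s_1=0.5$, $s_2=0.6$ and $k=1$ used in [1], with a known deadzone $[-n,p]$, $n\ne p$. The transformed slopes are $1$ and $3/2$. Condition (2) requires $\|h_+\|<2/3$ and $h_-=0$. The exact condition is

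$$\|h_+\|+\|h_-\|\le\frac{2\sqrt6}5\approx0.980,\qquad\|h_+\|+\max(n/p,p/n)\,\|h_-\|\le1.$$

Now allow each edge of the deadzone to vary, with $p_2/p_1$ and $n_2/n_1$ at most $81/80$. Then $A^\circ\le81/80$ for $\Gamma_1$. Let

$$G(s)=\Big(\frac{s+1}{s+1/81}\Big)^2-1,\qquad M(s)=1-\frac{80/81}{s+1}.$$

The function $M(1+G)=(s+1)/(s+1/81)$ has real part at least one on the imaginary axis. Corollary 5 therefore gives stability.

The criteria of [1] fail for this plant, for every $k$, even when the deadzone is known. Indeed $G(j/9)\approx-74.2-34.7j$, so the phase of $1/k+G(j/9)$ exceeds $154^\circ$ in magnitude whenever $0\le1/k\le5/3$. The ratio of the transformed bounds is at least $6/5$, so every multiplier allowed in [1] has phase less than $\arcsin(5/6)<57^\circ$ in magnitude.

## VII. Example with asymmetric saturation

For saturation the condition of [1] turns out to be exact, up to its boundary, for every impulse response. Let $\underline\alpha$ be a saturation function with levels $-m$ and $n$. Let $\overline\alpha=A\underline\alpha$, and put $B=A\max(m/n,n/m)$.

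**Proposition 2.** For these bounds, and any $h\in\mathbf H$ with Jordan decomposition $h_+-h_-$, the operator $1-H$ preserves positivity if and only if $A\|h_+\|+B\|h_-\|\le1$.

*Proof.* Assume by symmetry that $n\le m$. For sufficiency, let $\underline\beta$ be the saturation with the same slope and levels $\pm n$, and let $\overline\beta=B\underline\beta$. Corollary 1 and Theorem 1 then apply.

For necessity fix $\eta>0$. The measures $h_\pm$ are mutually singular and have no mass at zero. So there are disjoint compact sets $K_\pm\not\ni0$ such that $K_\pm$ carries all but $\eta$ of $h_\pm$ and none of $h_\mp$. For small $\tau$ the sets $[0,\tau]$, $K_++[0,\tau]$ and $K_-+[0,\tau]$ are disjoint.

On the first set let $(u,y)=(L,n)$ with $L$ large. On the other two let $y=An$ and $y=-Am$ respectively, with fixed saturating values of $u$. Let the signal vanish elsewhere. Then $\langle(1-H)u,y\rangle$ is affine in $L$, with slope at most

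$$\tau\big(n-An\|h_+\|-Am\|h_-\|+O(\eta)\big).$$

Positivity forces this slope to be nonnegative. Let $\eta\to0$. ∎

Every finite pair $B\ge A\ge1$ arises in this way. Hence any substantial enlargement of the class (2) has to use the shape of the bounds, as Theorem 1 does.

## VIII. Conclusion

For any monotone bounds, $\mathcal R$ is the largest set of norms on which all multipliers $1-H_++H_-$ preserve positivity. First-order multipliers obey the weaker, explicit and exact conditions given by $A^\circ$ and $B^\circ$. Every nonnegative impulse response lies between these two cases, and its margin is known to within a factor of eight.

We have no such approximation for general impulse responses of both signs. The certificate (7) describes $\mathcal R$ exactly on the axes, for monotone nonlinearities and for odd bounds, but we do not claim that it does so in general.

## Appendix A. Discrete-time results

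Lemmas 1–3 and Theorem 1 hold for sequences, with the same proofs, if we set $q=0$ in (10). The members of $\mathbf F$ then have mass at the origin, which does not affect sufficiency.

Suppose $h$ has no mass at the origin. Then the necessary condition in Theorem 2(a) holds for the gain at zero frequency, using cells of length one. The inequalities of Theorem 3 and Proposition 2 also carry over.

The region $\mathcal R$ remains optimal. Suppose (4) fails for $(a,b)$ and commuting $\sigma,\pi$. Let $L$ be a large multiple of the order of $\sigma$, and use the index $\sigma^{-t}\pi^{-\lfloor t/L\rfloor}(i)$ at time $t$. A delay of $L$ applies $\pi$, and a delay of one applies $\sigma$ except at a fraction $1/L$ of the times. As in Theorem 2(b), $1-az^{-1}+bz^{-L}$ fails to preserve positivity.

## Appendix B. Convex searches

Write $h_\pm$ and $f_\pm$ as nonnegative combinations of fixed basis functions. Then (12) is linear in the weights and (13) is convex, so the searches described in [1] can be used with the new constraints. When computing the constants, (7) need only be checked on the graphs of the two bounds, because it is convex in $y$.

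An efficient exact test for all impulse responses is a different matter.

**Theorem 4.** Let $\underline\alpha(u)=u$ and $\overline\alpha(u)=Au$, with $A$ rational. Let $h$ be a finite sum of impulses with positive rational weights at nonzero integer times. Given $A$ and $h$ in binary, deciding whether $1-H$ preserves positivity is co-NP-hard.

*Proof.* We reduce from the maximum cut problem, which is NP-hard for unweighted graphs [12]. Take a connected graph with vertices $1,\dots,n$, a set $\mathcal E$ of $m\ge1$ edges, and maximum cut $c$. Put

$$L=8m,\quad t_i=L^i,\quad r=1+\frac1{2n(m+1)},\quad A=r^2,\quad\theta=\frac{r+1/r}2-1.$$

Then $0<\theta\le1/(8n(m+1)^2)$. Let $h$ have an impulse of weight $1/(2m)$ at each of the times $\pm(t_i-t_l)$, for $\{i,l\}\in\mathcal E$. Writing $u_i=u(t+t_i)$ and $y_i=y(t+t_i)$, we have

$$2m\langle Hu,y\rangle=\int\sum_{\mathcal E}(u_iy_l+u_ly_i)\,dt,\qquad 2m\langle u,y\rangle=\int\sum_{\mathcal E}(u_iy_i+u_ly_l)\,dt.$$

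We claim that

$$1+\theta\,\frac{c-1/4}m\le\Lambda(h)\le1+\theta\,\frac{c+1/4}m. \tag{17}$$

For the upper bound we compare the two integrands pointwise. Both are affine in each $y_i$, so we may assume that each $y_i$ is $u_i$ or $Au_i$. This choice defines a cut. Put $v_i=\sqrt{u_iy_i}$, and scale so that $\max v_i=1$ and $\min v_i=1-x$.

The second integrand is $Q=\sum_{\mathcal E}(v_i^2+v_l^2)\ge2m(1-2x)$. Connectedness gives $\sum_{\mathcal E}(v_i-v_l)^2\ge x^2/n$. So the first integrand is at most

$$\sum_{\mathcal E}2v_iv_l+\theta\sum_{\text{cut}}2v_iv_l\le Q-x^2/n+2\theta c.$$

It therefore suffices that $4\theta(c+\frac14)x\le\theta/2+x^2/n$. The right side is at least $x\sqrt{2\theta/n}$, and the bound on $\theta$ completes this step.

For the lower bound, let $\epsilon_i\in\{0,1\}$ describe a maximum cut and put $\omega=\sum_i\epsilon_i/(2L^i)$. Modulo one, $\omega t_i$ lies in $[\epsilon_i/2,\ \epsilon_i/2+1/L]$. On a long interval let $(u,y)=(r,r)$ when the fractional part of $\omega t$ is below $1/2$, and $(u,y)=(1,r^2)$ otherwise.

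The two ends of each cut edge take different values for a fraction at least $1-2/L$ of the time. An edge contributes $2r^2(1+\theta)$ to the first integrand when its ends differ, and $2r^2$ when they agree. It always contributes $2r^2$ to the second. Thus $\Lambda(h)\ge1+\theta c(1-2/L)/m$, which proves (17).

Hence, for an integer $c_0\ge0$, we have $c\le c_0$ if and only if $1-H/\big(1+\theta(c_0+\frac12)/m\big)$ preserves positivity. All the data have polynomial length. ∎
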